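\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Powers of Configurations and Pattern-Free Sets in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a method for building dense subsets of $\{1,\dots,N\}^2$ with no homothetic copy of a given pattern. It squares the linear system of the pattern repeatedly, and then solves a convex problem on distributions with equal marginals. We use it to show that Rankin's exponent $1/\lceil\log_2k\rceil$ for patterns with $k$ points is not optimal in the plane. For the L-shape, and for every triangle with an interior point, we obtain density $\exp(-O((\log N)^{1/3}))$ instead of $\exp(-O((\log N)^{1/2}))$. When $k\ge4$ is a power of two, we improve the exponent for a positive proportion of all planar patterns with $k$ points.
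\end{abstract}

\section{Introduction}

Let $S\subset\Z^2$ be a set of $k\ge3$ points, which we call a pattern. Write $r_S(N)$ for the largest size of a subset of $\{1,\dots,N\}^2$ that contains no copy $X+dS$ with $d\neq0$. Furstenberg and Katznelson~\cite{FK} proved that $r_S(N)=o(N^2)$, and the rate of decay is a central question of additive combinatorics. For three points the density is at most $\exp(-(\log N)^c)$ for large $N$, by the work of Kelley and Meka~\cite{KM} on progressions and of Jaber, Liu, Lovett, Ostuni and Sawhney~\cite{JLLOS} on corners. The known constructions have the same shape, so the first quantity to understand is the exponent of $\log N$.

Behrend~\cite{Behrend} obtained the exponent $1/2$ in 1946. He wrote integers as vectors of digits and kept the vectors lying on one sphere. In 1961 Rankin~\cite{Rankin} iterated this step for longer progressions (see also~\cite{LL}). His argument applies to every pattern and gives
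\begin{equation}\label{eq:main}
r_S(N)\ \ge\ N^2\exp\!\big(-C_S(\log N)^{1/h}\big)
\end{equation}
with $h=\lceil\log_2k\rceil$. A recent account in this generality is given by Morris, Ortega and Ru\'e~\cite{MOR}. The constant in such bounds has since been lowered for three-term progressions~\cite{EHPS,ER} and for corners~\cite{LS,Green}. To our knowledge the exponent has not been improved for any pattern in the plane.

Rankin's bound ignores the geometry of $S$, since it can be obtained after projecting $S$ to a line. Linial, Pitassi and Shraibman~\cite{LPS} suggested, in the case of corners, that such a projection should be wasteful, and the constants of~\cite{LS,Green} support this. This raises the question whether the second dimension can also improve the exponent.

We show that it can, already for four points. We prove Inequality~\eqref{eq:main} with $h=3$ for every four-point pattern that is neither collinear nor the vertex set of a strictly convex quadrilateral. This covers the L-shape
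\[
(x,y),\quad(x+d,y),\quad(x+2d,y),\quad(x,y+d),
\]
whose finite field version was studied by Peluse~\cite{Peluse}. We also improve each of Rankin's exponents $1/2,1/3,1/4,\dots$ on suitable planar patterns. Table~\ref{table:results} lists the results.

\begin{table}[h!]
\centering
\caption{The exponent $1/h$ in Inequality~\eqref{eq:main}. Here $r\ge2$ is an arbitrary integer.}\label{table:results}\vspace{2mm}
\begin{tabular}{|l|c|c|l|}
\hline
Pattern in $\Z^2$&$k$&Refs.~\cite{Behrend,Rankin,MOR}&This paper\\ \hline
triangle and an interior point&$4$&$1/2$&$1/3$ (Corollary~\ref{cor:four})\\
L-shape&$4$&$1/2$&$1/3$ (Corollary~\ref{cor:four})\\
affine regular hexagon and its center&$7$&$1/3$&$1/4$ (Section~\ref{sub:mean})\\
a positive proportion of all patterns&$2^r$&$1/r$&$1/(r+1)$ (Theorem~\ref{th:open})\\
all points but one on a line&$2^{r-1}+2$&$1/r$&$1/(r+1)$ (Theorem~\ref{th:apex})\\ \hline
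\end{tabular}
\end{table}

Our method resembles the scheme by which Le Gall~\cite{LeGall} analyzed the powers of the Coppersmith--Winograd tensor~\cite{CW}. In that scheme a tensor is squared again and again, and components are merged so that its description stays small. The unwanted terms at each stage are governed by a convex problem over the distributions that share given marginals. We square a linear system instead of a tensor, and our convex problem ranges over covariance matrices with equal marginals. No theorem of~\cite{LeGall} is needed, and all proofs are given in full.

Two ingredients come from earlier work. The passage from integers to digit vectors and their inner products is the induction of Behrend and Rankin, which we state for an arbitrary linear system. The idea of using quadratic forms whose values on a four-point pattern satisfy a convex relation, and then applying Behrend's construction to that relation, is due to Fox, Sah, Sawhney, Stoner and Zhao~\cite{FSSSZ} and to Sah, Sawhney and Zhao~\cite{SSZ}. These papers concern popular differences, and the distinction between convex and non-convex position already appears in~\cite{SSZ}.

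We prove no upper bounds, and we do not improve the exponent for arithmetic progressions, corners or squares. For strictly convex quadrilaterals we show in Appendix~\ref{app:convex} that the convex problem gives no information.

\section{Patterns and Colorings}

This section restates the problem in terms of colorings and linear systems.

\subsection{Configurations}

Let $H=\R^a$ and let $I$ be a finite index set. The entries $v_i\in H$ of a tuple $v\in H^I$ are called its \emph{terms}. The \emph{diagonal} is the subspace of tuples whose terms are all equal. We denote it by $\Delta$ for every choice of $H$ and $I$.

\begin{definition}
A \emph{configuration} is a linear subspace $t\subseteq H^I$ that contains $\Delta$ and is spanned by vectors with rational coordinates.
\end{definition}

From now on we allow patterns $S\subset\Q^2$. The configuration of $S$ has $H=\R^2$ and $I=S$, and is
\[
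t_S=\{(X+dp)_{p\in S}\mid X\in\R^2,\ d\in\R\}.
\]
Its diagonal consists of the tuples with $d=0$.

\subsection{The depth of a pattern}

Let $H_N$ be the set of integer points of $H$ with all coordinates in $[-N,N]$. Given a coloring of $H_N$, a tuple in $H_N^I$ is \emph{monochromatic} if all its terms have the same color.

\begin{definition}
Let $t\subseteq H^I$ be a configuration, $u\subseteq H^I$ a real subspace and $h\ge1$ an integer. We write
\[
t\to_h u
\]
if there is a constant $C$ with the following property. For every $N\ge2$, the set $H_N$ can be colored with at most $\exp(C(\log N)^{1/h})$ colors so that every monochromatic tuple of $t\cap H_N^I$ lies in $u$.
\end{definition}

Diagonal tuples are always monochromatic, so $t\to_hu$ forces $\Delta\subseteq u$. The relation $t\to_{h+1}u$ implies $t\to_hu$. We define
\[
\depth(S)=\sup\{h\mid t_S\to_h\Delta\}.
\]

\begin{proposition}\label{prop:density}
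If $\depth(S)\ge h$, then Inequality~\eqref{eq:main} holds for some $C_S$ and all $N\ge2$.
\end{proposition}
\begin{proof}
No color class contains a copy of $S$ with $d\ne0$. Take the class that has the most points in $\{1,\dots,N\}^2$.
\end{proof}

Our results are all lower bounds on the depth. They therefore hold for the coloring version of the problem as well.

\section{Preliminaries and Notations}

Let $\varphi\colon H\to H'$ be a map and let $J\subseteq I$. For $v\in H^I$ we write $\varphi_*(v)=(\varphi(v_i))_{i\in J}$, where $J$ will be clear from the context. A linear or homogeneous quadratic map is \emph{rational} if its coefficients are.

\begin{lemma}\label{lemma:rules}
Let $t\subseteq H^I$ and $t'\subseteq(H')^J$ be configurations, with $J\subseteq I$.
\begin{itemize}
\item[(i)] We have $t\to_1\Delta$.
\item[(ii)] If $t\to_hu$ and $t\to_hu'$, then $t\to_hu\cap u'$.
\item[(iii)] Let $\varphi$ be a rational linear map with $\varphi_*(t)\subseteq t'$. If $t'\to_hu'$, then $t\to_h\varphi_*^{-1}(u')$.
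\end{itemize}
\end{lemma}
\begin{proof}
For (i), give each of the $(2N+1)^a$ points its own color. For (ii), color each point by its pair of colors. For (iii), multiplying $\varphi$ by a positive integer changes neither the hypothesis nor the conclusion, so we may assume that $\varphi$ has integer coefficients. It then maps $H_N$ into $H'_{cN}$ for a constant integer $c\ge1$. Give $x$ the color of $\varphi(x)$.
\end{proof}

If $A$ is an invertible rational $2\times2$ matrix and $b\in\Q^2$, then $A_*(t_S)=t_{AS+b}$. By (iii), the depth is thus invariant under invertible rational affine maps.

We now define squares. Let $\Sym(H)$ be the space of symmetric $a\times a$ matrices, with the entries on and above the main diagonal as coordinates. For $x\in H$ put $x^2=xx^{\mathsf T}$, and for $v\in H^I$ put $v^2=(v_i^2)_{i\in I}$.

\begin{definition}
The \emph{square} of a configuration $t$ is $t^2=\mathrm{span}\{v^2\mid v\in t\}\subseteq\Sym(H)^I$.
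\end{definition}

This is again a configuration. It is spanned by the squares of the vectors of a rational basis of $t$ and of their pairwise sums. It contains the diagonal because the matrices $xx^{\mathsf T}$ span $\Sym(H)$.

\begin{definition}
Let $w$ be a subspace of $\Sym(H)^I$. A finite family $(v^{(l)})_l$ of elements of $t$ is \emph{compatible} with $w$ if
\[
\sum_l\big(v^{(l)}\big)^2\in w.
\]
We denote by $\Gamma(t,w)$ the span of all members of all such families.
\end{definition}

\section{General Theory}

In this section we show that a coloring for the square of a configuration yields a coloring with far fewer colors for the configuration itself.

\subsection{Derivation of lower bounds on the depth}

The following theorem is the induction step of Behrend and Rankin, for an arbitrary linear system. It is proved in Appendix~\ref{app:proof}.

\begin{theorem}\label{th:main}
Let $t$ be a configuration. If $t^2\to_hw$, then $t\to_{h+1}\Gamma(t,w)$.
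\end{theorem}

Together with Lemma~\ref{lemma:rules}(i), it gives
\begin{equation}\label{eq:base}
t\to_2\Gamma(t,\Delta)
\end{equation}
for every configuration $t$. Often only a few quadratic functions of the terms are needed, and the following form is more convenient.

\begin{corollary}\label{cor:step}
Let $t,t_1,\dots,t_e$ be configurations. For each $j$, let $q_j$ be a rational homogeneous quadratic map with $(q_j)_*(t)\subseteq t_j$, and suppose that $t_j\to_hu_j$. Let $u$ be a subspace that contains every finite family $(v^{(l)})_l$ in $t$ satisfying
\[
\sum_l(q_j)_*\big(v^{(l)}\big)\in u_j\qquad\text{for all }j.
\]
Then $t\to_{h+1}u$.
\end{corollary}
\begin{proof}
Write $q_j(x)=\varphi_j(x^2)$ with $\varphi_j$ rational and linear. Then $(\varphi_j)_*(t^2)\subseteq t_j$. Lemma~\ref{lemma:rules} gives $t^2\to_hw$ for $w=\bigcap_j(\varphi_j)_*^{-1}(u_j)$. The hypothesis on $u$ says that $\Gamma(t,w)\subseteq u$, so Theorem~\ref{th:main} applies.
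\end{proof}

\subsection{Solving the convex problem}

The $i$-th \emph{marginal} of a symmetric tensor $\Sigma\in t\otimes t$ is its image in $\Sym(H)$ when the map $v\mapsto v_i$ is applied to both factors. The positive semidefinite tensors are those of the form $\Sigma=\sum_lv^{(l)}\otimes v^{(l)}$. The marginals of such a tensor form the tuple $\sum_l(v^{(l)})^2$, and its range is the span of the $v^{(l)}$. Ranges add when such tensors are added. Hence $\Gamma(t,w)$ is the range of any element of maximal rank in the convex cone
\[
\{\Sigma\in t\otimes t\mid\Sigma\succeq0\text{ and the tuple of marginals of $\Sigma$ lies in }w\}.
\]
For $w=\Delta$, this cone consists of the covariances of the centered Gaussian distributions on $t$ whose terms all have the same law. These play the role of the compatible distributions in~\cite{LeGall}.

We will solve this semidefinite problem with two kinds of certificates. The first shows that $\Gamma(t,\Delta)$ is small, and is Behrend's convexity argument.

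\begin{proposition}\label{prop:mean}
Let $I=\{0,\dots,k-1\}$ and let $\varphi\colon H\to\C$ be $\R$-linear. Let $\lambda_1,\dots,\lambda_{k-1}$ be positive numbers with sum one such that $\varphi(v_0)=\sum_{i\ge1}\lambda_i\varphi(v_i)$ for all $v\in t$. Then $\varphi(v_0)=\dots=\varphi(v_{k-1})$ for all $v\in\Gamma(t,\Delta)$.
\end{proposition}
\begin{proof}
Every $v\in t$ satisfies
\[
\sum_{i\ge1}\lambda_i|\varphi(v_i)-\varphi(v_0)|^2=\sum_{i\ge1}\lambda_i|\varphi(v_i)|^2-|\varphi(v_0)|^2.
\]
The right side is a linear function of $v^2$ that vanishes on the diagonal of $\Sym(H)^I$. Its sum over a family compatible with $\Delta$ is therefore zero. The left side is nonnegative, so it vanishes on each member of the family.
\end{proof}

Note that $\varphi$ and the weights need not be rational here. This will be essential in Section~\ref{sub:open}. The second certificate shows that $\Gamma(t,\Delta)$ is as large as possible.

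\begin{proposition}\label{prop:dual}
Let $R\in t\otimes t$ be a symmetric tensor whose marginals are zero and whose image in $(t/\Delta)\otimes(t/\Delta)$ is positive definite. Then $\Gamma(t,\Delta)=t$.
\end{proposition}
\begin{proof}
Let $\Sigma_0$ be the sum of $v\otimes v$ over a basis of $\Delta$. View $R$ and $\Sigma_0$ as quadratic forms on the dual space $t^*$. The form $\Sigma_0$ is positive semidefinite with kernel $(t/\Delta)^*$, and $R$ is positive definite on this kernel. By compactness of the unit sphere, $R+M\Sigma_0$ is positive definite for large $M$. Its marginals are all equal, and its range is $t$.
\end{proof}

\section{Powers of Patterns}\label{sec:powers}

The dimension of the ambient space grows doubly exponentially under repeated squaring. We avoid this by regarding the terms as polynomials and multiplying them, which merges all products that give the same monomial.

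Let $S$ be a pattern with $k$ points. For $\delta\ge1$, let $V_\delta$ be the space of real homogeneous polynomials of degree $\delta$ in three variables $\xi,\eta,\zeta$. For $F\in V_\delta$ and a point $p=(p',p'')$, define the binary form
\[
F|_p(\xi,\eta)=F(\xi,\eta,p'\xi+p''\eta).
\]
We identify a binary form with its vector of coefficients. The \emph{$\delta$-th power} of $t_S$ is
\[
t_S^{[\delta]}=\{(F|_p)_{p\in S}\mid F\in V_\delta\}.
\]
It is a configuration, and its diagonal is given by the forms that do not involve $\zeta$. Writing $F=x\xi+y\eta+d\zeta$ shows that $t_S^{[1]}=t_S$. Since $(F|_p)^2=(F^2)|_p$, squaring of binary forms is a rational quadratic map that sends $t_S^{[\delta]}$ into $t_S^{[2\delta]}$.

We have $F|_p=0$ exactly when $\zeta-p'\xi-p''\eta$ divides $F$. For $\delta<k$ the tuple $(F|_p)_{p\in S}$ therefore determines $F$, and we identify $t_S^{[\delta]}$ with $V_\delta$. In this case we let $\lead(F)$ be the coefficient of $\zeta^\delta$, and put
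\[
Z_\delta=\{F\in V_\delta\mid\lead(F)=0\}.
\]
This space contains $\Delta$, and $Z_1=\Delta$.

\begin{theorem}\label{th:powers}
Let $S$ be a pattern with $k$ points, and let $D=2^r<k$. Then $\depth(S)\ge r+1$. If moreover
\begin{equation}\label{eq:cond}
\Gamma\big(t_S^{[D]},\Delta\big)\subseteq Z_D,
\end{equation}
then $\depth(S)\ge r+2$.
\end{theorem}
\begin{proof}
Suppose that $2\delta<k$ and that $t_S^{[2\delta]}\to_hZ_{2\delta}$. If $F_l\in V_\delta$ and $\sum_lF_l^2\in Z_{2\delta}$, then $\sum_l\lead(F_l)^2=0$, so every $F_l$ lies in $Z_\delta$. Corollary~\ref{cor:step} thus gives $t_S^{[\delta]}\to_{h+1}Z_\delta$. After $r$ such steps we see that
\[
t_S^{[D]}\to_hZ_D\quad\Longrightarrow\quad t_S\to_{h+r}\Delta.
\]
The left side holds with $h=1$ by Lemma~\ref{lemma:rules}(i). Under Condition~\eqref{eq:cond} it holds with $h=2$, by~\eqref{eq:base}.
\end{proof}

With $r=\lceil\log_2k\rceil-1$, the first assertion is Rankin's bound. The second reduces an improvement of the exponent to one semidefinite problem, on matrices of order $O(k^2)$.

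We will also need Rankin's bound for polynomial progressions. For a set $T\subset\Q$ of $m$ points, consider the configuration
\[
P_\delta=\{(f(s))_{s\in T}\mid f\in\R[s],\ \deg f\le\delta\}.
\]

\begin{lemma}\label{lemma:line}
Let $\delta,h\ge1$. If $m>2^{h-1}\delta$, then $P_\delta\to_h\Delta$.
\end{lemma}
\begin{proof}
The case $h=1$ is Lemma~\ref{lemma:rules}(i). For $h\ge2$, squaring sends $P_\delta$ into $P_{2\delta}$, and $P_{2\delta}\to_{h-1}\Delta$ by induction. Suppose that $\sum_lf_l^2$ is constant on $T$. Since $m>2\delta$, it is constant on $\R$. Each $f_l$ is then bounded, and hence constant. Apply Corollary~\ref{cor:step}.
\end{proof}

\section{Application}

We first verify Condition~\eqref{eq:cond} for patterns with a discrete mean value property, and show that many patterns have this property. We then treat patterns with all points but one on a line.

\subsection{Balanced patterns}\label{sub:mean}

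\begin{definition}
A set of $k$ points of $\R^2$ is \emph{$D$-balanced} if there are an ordering $p_0,\dots,p_{k-1}$, an $\R$-linear bijection $z\colon\R^2\to\C$, and positive weights $\lambda_1,\dots,\lambda_{k-1}$ with sum one, such that
\[
\sum_{i=1}^{k-1}\lambda_i\,z(p_i-p_0)^j=0\qquad\text{for }j=1,\dots,D.
\]
\end{definition}

This property is preserved by all invertible real affine maps.

\begin{theorem}\label{th:balanced}
Let $S$ be a pattern with $k$ points, and let $D=2^r<k$. If $S$ is $D$-balanced, then $\depth(S)\ge r+2$.
\end{theorem}
\begin{proof}
Put $z_i=z(p_i)$. Expanding around $z_0$ shows that
\[
f(z_0)=\sum_{i\ge1}\lambda_if(z_i)
\]
for every complex polynomial $f$ of degree at most $D$. Let $\alpha=z(1,0)$ and $\beta=z(0,1)$, and let $\varphi$ evaluate a binary form at $(\alpha,\beta)$. For $F\in V_D$ define $f(\zeta)=F(\alpha,\beta,\zeta)$. Then $\varphi(F|_{p_i})=f(z_i)$, so Proposition~\ref{prop:mean} applies to $t_S^{[D]}$.

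If $F\in\Gamma(t_S^{[D]},\Delta)$, it follows that $f$ takes the same value at $k>D$ distinct points. Thus $f$ is constant. Its coefficient of $\zeta^D$ is $\lead(F)$, so $F\in Z_D$. Theorem~\ref{th:powers} finishes the proof.
\end{proof}

Suppose that $p_0$ is an interior point of the triangle $p_1p_2p_3$, with barycentric coordinates $\lambda_1,\lambda_2,\lambda_3$. The condition for $j=1$ then holds for every $z$. The matrix $\sum_i\lambda_i(p_i-p_0)(p_i-p_0)^{\mathsf T}$ is positive definite. Choose linear coordinates in which it is the identity, and take them as the real and imaginary parts of $z$. The condition for $j=2$ follows. The pattern is therefore $2$-balanced, and its depth is at least three.

It may help to see this case directly for $S=\{(0,0),(1,0),(0,1),(-1,-1)\}$. Let $x,y,d$ be vectors, as they are after expansion into digits. Both $Q_1=\|x\|^2-2x\cdot y$ and $Q_2=\|y\|^2-2x\cdot y$ satisfy
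\[
Q(x+d,y)+Q(x,y+d)+Q(x-d,y-d)=3Q(x,y).
\]
Because this relation is convex, we need not record the values of $Q_1$ and $Q_2$. Recording their colors in a Behrend coloring already forces each of them to be constant on a monochromatic copy. This gives first $x\cdot d=y\cdot d=0$, and then $\|d\|^2=0$.

As a second example, the pattern $\{(0,0),\pm(1,0),\pm(0,1),\pm(1,1)\}$ is a linear image of the sixth roots of unity together with zero. It is $4$-balanced, so its depth is at least four.

\subsection{A positive proportion of all patterns}\label{sub:open}

The definition of a $D$-balanced set imposes $2D$ real equations. When $k=2D$, the weights supply $2D-2$ parameters, and the choice of $z$ up to a complex factor supplies two more. We show that these parameters suffice on an open set.

\begin{theorem}\label{th:open}
Let $k\ge4$ be a power of two. There is a constant $c_k>0$ such that, for all large $M$, a proportion at least $c_k$ of the $k$-point subsets $S$ of $\{1,\dots,M\}^2$ satisfy
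\[
\depth(S)\ge\log_2k+1.
\]
\end{theorem}
\begin{proof}
Put $D=k/2$. It is enough to find a nonempty open set of $D$-balanced $k$-tuples of distinct points in $\R^2$. By affine invariance we may then place it inside $((0,1)^2)^k$. Its dilate by $M$ contains $\Omega(M^{2k})$ integer tuples, and Theorem~\ref{th:balanced} applies to each of them. For $D=2$ the triangles with an interior point form such an open set, so we assume that $D\ge4$.

\emph{A balanced tuple.} Let $n=2D-1$. We index $n$ points by the $n$-th roots of unity $\omega$, and write $\av{\cdot}$ for the average over $\omega$. For small real $\tau$, the polynomial
\[
X^n-n\tau X^{D-2}-1
\]
has distinct nonzero roots
\[
z_\omega=\omega+\tau\omega^{D-1}+O(\tau^2).
\]
Here and below the implied constants depend only on $D$. The coefficients of $X^{n-1},\dots,X^{n-D}$ vanish. Newton's identities thus give $\av{z^j}=0$ for $j=1,\dots,D$.

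\emph{Perturbation.} For $y\in\C^n$, consider the system
\begin{equation}\label{eq:system}
\av{(1+\mu)(y+\varepsilon\bar y)^j}=0\qquad(j=1,\dots,D).
\end{equation}
The unknowns are $\varepsilon\in\C$ and $\mu\in\R^n$ with $\av\mu=0$, and products are taken entry by entry. There are $2D$ real equations and $2D$ real unknowns. For $y=z$ the system has the solution $(\mu,\varepsilon)=(0,0)$. We claim that its derivative in $(\mu,\varepsilon)$ at this solution is invertible when $\tau>0$ is small.

Let $(\mu,\varepsilon)$ be in the kernel of the derivative, so that
\[
\av{\mu z^j}+j\varepsilon\av{z^{j-1}\bar z}=0\qquad(j=1,\dots,D).
\]
Put $\hat\mu_j=\av{\mu\omega^j}$, with indices modulo $n$. Then $\hat\mu_0=0$ and $\hat\mu_{-j}=\overline{\hat\mu_j}$, so $\|\mu\|=\max_{1\le j\le D-1}|\hat\mu_j|$ is a norm that bounds all the $|\hat\mu_j|$. We have
\begin{align*}
z_\omega^j&=\omega^j+j\tau\omega^{j+D-2}+O(\tau^2),\\
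z_\omega^{j-1}\bar z_\omega&=\omega^{j-2}+(j-1)\tau\omega^{j+D-4}+\tau\omega^{j-D}+O(\tau^2).
\end{align*}
Since $0<j+D-4<n$, the kernel equations become
\begin{equation}\label{eq:kernel}
\hat\mu_j+j\tau\hat\mu_{j+D-2}+2\varepsilon\,\mathbf 1_{j=2}+D\tau\varepsilon\,\mathbf 1_{j=D}
=O\big(\tau^2(\|\mu\|+|\varepsilon|)\big).
\end{equation}
For small $\tau$, the equations with $j\le D-1$ give $\|\mu\|\le3|\varepsilon|$. The first two then give
\[
\hat\mu_1=O(\tau|\varepsilon|),\qquad\hat\mu_2=-2\varepsilon+O(\tau|\varepsilon|).
\]
For $j=D-1\ge3$, the index $j+D-2$ equals $-2$ modulo $n$. Hence
\[
\hat\mu_{D-1}=2(D-1)\tau\bar\varepsilon+O(\tau^2|\varepsilon|).
\]
For $j=D$, that index equals $-1$ modulo $n$, and $\hat\mu_D=\overline{\hat\mu_{D-1}}$. The last equation of~\eqref{eq:kernel} therefore reads
\[
(3D-2)\tau\varepsilon=O(\tau^2|\varepsilon|).
\]
For small $\tau>0$ this forces $\varepsilon=0$, and then $\mu=0$. The claim is proved.

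Fix such a $\tau$. By the implicit function theorem, for every $y$ near $z$ the system~\eqref{eq:system} has a solution with $|\varepsilon|<1$ and all $|\mu_\omega|<1$. The map $x\mapsto x+\varepsilon\bar x$ is then an $\R$-linear bijection of $\C$. The weights $(1+\mu_\omega)/n$ are positive and have sum one. Thus the point $0$ and the $n$ points $y_\omega$ form a $D$-balanced set. The translates of these tuples make up the required open set.
\end{proof}

\subsection{A line and one more point}

The L-shape is not $2$-balanced, and it needs a different argument. We replace the coefficient of $\zeta^\delta$ by another linear function on $V_\delta$, and we use that collinear points share a coordinate.

\begin{theorem}\label{th:apex}
Let $S$ consist of $m\ge2$ points on a line and one point off that line. Then
\[
\depth(S)\ge\lceil\log_2m\rceil+1.
\]
\end{theorem}
\begin{proof}
After a rational affine map, $S=\{(s,0)\mid s\in T\}\cup\{(0,1)\}$ with $T\subset\Q$ and $|T|=m$. Write $F\in V_\delta$ as
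\[
F=\sum_{j+a\le\delta}c_{j,a}\,\zeta^j\eta^a\xi^{\delta-j-a},
\qquad\text{and put}\qquad
\theta(F)=\sum_{j=1}^\delta c_{j,\delta-j}.
\]
For a binary form $G$ of degree $\delta$, let $G_a$ be the coefficient of $\eta^a\xi^{\delta-a}$. Then
\begin{equation}\label{eq:coeff}
\big(F|_{(s,0)}\big)_a=\sum_jc_{j,a}s^j,\qquad
\big(F|_{(s,0)}\big)_\delta=c_{0,\delta},\qquad
\big(F|_{(0,1)}\big)_\delta=c_{0,\delta}+\theta(F).
\end{equation}
Let $W_\delta$ be the space of tuples in $t_S^{[\delta]}$ whose terms all have the same coefficient of $\eta^\delta$. The tuple of $F$ lies in $W_\delta$ exactly when $\theta(F)=0$. In particular $W_1=\Delta$. We prove by induction on $h\ge1$ that, for every $\delta\ge1$,
\begin{equation}\label{eq:claim}
m>2^{h-2}\delta\quad\Longrightarrow\quad t_S^{[\delta]}\to_hW_\delta.
\end{equation}
The theorem is the case $\delta=1$ and $h=\lceil\log_2m\rceil+1$.

For $h=1$ we use Lemma~\ref{lemma:rules}(i). Now assume~\eqref{eq:claim} for $h$, and let $m>2^{h-1}\delta$. We apply Corollary~\ref{cor:step} to $t_S^{[\delta]}$ with the following quadratic maps.
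\begin{itemize}
\item The map $G\mapsto G^2$, on all the terms. Its image lies in $t_S^{[2\delta]}$, and $t_S^{[2\delta]}\to_hW_{2\delta}$ by the induction hypothesis.
\item For each $a\in\{0,\dots,\delta\}$, the map $G\mapsto G_\delta G_a$, on the $m$ collinear terms. By~\eqref{eq:coeff} its image lies in $P_\delta$, because $G_\delta$ does not depend on $s$. We have $P_\delta\to_h\Delta$ by Lemma~\ref{lemma:line}.
\end{itemize}
Consider a family that satisfies the conditions of the corollary. Represent its members by forms $F_l$ with coefficients $c^{(l)}_{j,a}$. The condition for the first map is
\begin{equation}\label{eq:first}
\sum_l\big(c^{(l)}_{0,\delta}+\theta(F_l)\big)^2=\sum_l\big(c^{(l)}_{0,\delta}\big)^2.
\end{equation}
The other conditions say that, for each $a$, the polynomial
\[
\sum_j\Big(\sum_lc^{(l)}_{0,\delta}\,c^{(l)}_{j,a}\Big)s^j
\]
is constant on $T$. Its degree is at most $\delta<m$, so the inner sum vanishes for all $j\ge1$. Taking $a=\delta-j$ and summing over $j\ge1$, we get
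\[
\sum_lc^{(l)}_{0,\delta}\,\theta(F_l)=0.
\]
Equation~\eqref{eq:first} now reduces to $\sum_l\theta(F_l)^2=0$. Every member of the family thus lies in $W_\delta$, which proves~\eqref{eq:claim} for $h+1$.
\end{proof}

This improves on Rankin's value $\lceil\log_2(m+1)\rceil$ whenever $m$ is not a power of two.

\begin{corollary}\label{cor:four}
Let $S\subset\Z^2$ consist of four points that are neither collinear nor the vertices of a strictly convex quadrilateral. Then there is a constant $C_S$ such that, for all $N\ge2$,
\[
r_S(N)\ge N^2\exp\!\big(-C_S(\log N)^{1/3}\big).
\]
\end{corollary}
\begin{proof}
Either exactly three of the points are collinear, or one point is interior to the triangle formed by the others. The depth is at least three, by Theorem~\ref{th:apex} in the first case and by Section~\ref{sub:mean} in the second. Apply Proposition~\ref{prop:density}.
\end{proof}

\appendix
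\section{Proof of Theorem~\ref{th:main}}\label{app:proof}

Let $t\subseteq H^I$ with $H=\R^a$, and suppose that $t^2\to_hw$. The space $t$ is the common kernel of finitely many linear forms
\[
e(v)=\sum_{i\in I}\sum_{c=1}^ae_{i,c}\,v_{i,c}
\]
with integer coefficients. Let $E$ be a positive integer such that $\sum_{i,c}|e_{i,c}|\le E$ for each of these forms. Since $\Delta\subseteq t$, we have $\sum_ie_{i,c}=0$ for every $c$.

\subsection{The coloring}

Given $N\ge2$, put
\[
n=\big\lceil(\log N)^{1/(h+1)}\big\rceil,\qquad b=\big\lfloor(2N)^{1/n}\big\rfloor+1.
\]
Then $b\ge2$ and $b^n>2N$. Each $x\in H_N$ has a unique expansion
\[
x+(N,\dots,N)=\sum_{l=0}^{n-1}b^lx^{(l)},\qquad x^{(l)}\in\{0,\dots,b-1\}^a.
\]
Define
\[
\kappa(x)=\big(\lfloor Ex^{(l)}_c/b\rfloor\big)_{l,c}
\qquad\text{and}\qquad
G(x)=\sum_{l=0}^{n-1}\big(x^{(l)}\big)^2\in\Sym(H)_{nb^2}.
\]
Let $\chi$ be the coloring of $\Sym(H)_{nb^2}$ given by the relation $t^2\to_hw$. We color $x$ by the pair $(\kappa(x),\chi(G(x)))$.

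The number of colors is at most
\[
E^{an}\exp\!\big(C(\log(nb^2))^{1/h}\big).
\]
Our choice of $n$ gives $\log(nb^2)=O((\log N)^{h/(h+1)})$. Both factors are therefore $\exp(O((\log N)^{1/(h+1)}))$, as required.

\subsection{Monochromatic tuples}

Let $v\in t\cap H_N^I$ be monochromatic, and put $v^{(l)}=(v_i^{(l)})_{i\in I}$. The tuple $v'=\sum_lb^lv^{(l)}$ differs from $v$ by a diagonal tuple, so $v'\in t$.

We first show that every $v^{(l)}$ lies in $t$. Fix an index $i_0\in I$ and one of the forms $e$. All the terms of $v$ have the same value of $\kappa$, so $|v^{(l)}_{i,c}-v^{(l)}_{i_0,c}|<b/E$ for all $i$, $c$ and $l$. Hence
\[
\big|e(v^{(l)})\big|=\Big|\sum_{i,c}e_{i,c}\big(v^{(l)}_{i,c}-v^{(l)}_{i_0,c}\big)\Big|<b.
\]
On the other hand, $\sum_lb^le(v^{(l)})=e(v')=0$. If some of the integers $e(v^{(l)})$ were nonzero, the first of them would be divisible by $b$, which is impossible. Thus they all vanish, and $v^{(l)}\in t$.

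It follows that
\[
(G(v_i))_{i\in I}=\sum_l\big(v^{(l)}\big)^2\in t^2.
\]
This tuple is monochromatic for $\chi$, so it lies in $w$. The family $(v^{(l)})_l$ is therefore compatible with $w$, and $v'\in\Gamma(t,w)$. Finally, $w$ contains the diagonal, and so $\Gamma(t,w)$ does too. We conclude that $v\in\Gamma(t,w)$.\qed

\section{Convex Quadrilaterals}\label{app:convex}

In this appendix we solve the convex problem for the remaining non-collinear patterns with four points. The second power loses nothing by merging: if we identify the matrix $(x,y)^2$ with the binary form $(x\xi+y\eta)^2$, then $t_S^2=t_S^{[2]}$.

\begin{proposition}
If $S$ is the vertex set of a strictly convex quadrilateral, then $\Gamma(t_S^{[2]},\Delta)=t_S^{[2]}$.
\end{proposition}
\begin{proof}
Label the points so that the diagonals are $p_1p_4$ and $p_2p_3$. Let $n_i=\zeta-p_i'\xi-p_i''\eta$, and put
\[
g=\frac{n_1+n_2+n_3+n_4}{4},\qquad a_j=\frac{n_1+n_{j+1}}{2}-g\quad(j=1,2,3).
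\]
Since the diagonals cross, there is a relation $\sum_i\nu_in_i=0$ with $\nu_1,\nu_4>0>\nu_2,\nu_3$ and $\sum_i\nu_i=0$. We can write
\[
(\nu_1,\nu_2,\nu_3,\nu_4)=(\alpha_1+\alpha_2+\alpha_3,\ \alpha_1-\alpha_2-\alpha_3,\ -\alpha_1+\alpha_2-\alpha_3,\ -\alpha_1-\alpha_2+\alpha_3).
\]
The relation becomes $\sum_j\alpha_ja_j=0$, and the signs give $\alpha_3>|\alpha_1|+|\alpha_2|$. Thus
\[
a_3=b_1a_1+b_2a_2\qquad\text{with}\qquad|b_1|+|b_2|<1.
\]
The forms $n_i$ span $V_1$, so $g,a_1,a_2$ is a basis of $V_1$. Choose $c_1>|b_1|$ and $c_2>|b_2|$ with $c_1+c_2<1$. Writing $A\odot B=(A\otimes B+B\otimes A)/2$, define
\[
R=(n_1n_4)\odot(n_2n_3)-c_1(n_1n_2)\odot(n_3n_4)-c_2(n_1n_3)\odot(n_2n_4)\in V_2\otimes V_2.
\]
For each $i$, every summand has a factor divisible by $n_i$. Hence all marginals of $R$ vanish.

The map $\frac12\partial/\partial\zeta$ identifies $V_2/\Delta$ with $V_1$, and sends $n_in_j$ to $(n_i+n_j)/2$. Since $(g+a_j)\odot(g-a_j)=g\otimes g-a_j\otimes a_j$, the image of $R$ is
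\[
(1-c_1-c_2)\,g\otimes g+c_1\,a_1\otimes a_1+c_2\,a_2\otimes a_2-a_3\otimes a_3.
\]
This is positive definite. Indeed, the Cauchy--Schwarz inequality gives
\[
(b_1x_1+b_2x_2)^2\le\Big(\frac{b_1^2}{c_1}+\frac{b_2^2}{c_2}\Big)\big(c_1x_1^2+c_2x_2^2\big),
\]
and the first factor on the right is at most $|b_1|+|b_2|<1$. Proposition~\ref{prop:dual} now applies.
\end{proof}

For these patterns, Theorem~\ref{th:main} applied to $t_S^2$ gives only a trivial conclusion. This is a limitation of the method, and not an upper bound on $r_S(N)$. We leave open whether the exponent $1/2$ can be improved for the axis-parallel square.

\end{document}
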